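\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[4-manifolds with dihedral Sylow 2-subgroup]{A short proof of the homotopy classification of 4-manifolds with dihedral Sylow 2-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasprowski, Nicholson and Ruppik proved that the quadratic 2-type is a complete homotopy invariant of finite oriented Poincar\'e 4-complexes whose fundamental group is finite with dihedral Sylow 2-subgroup. We give a short proof. The Coxeter presentation of the dihedral group exhibits the third syzygy as a lattice of vectors with equal block sums. The two vanishing theorems on which the classification rests then follow from one common lemma and one identity each.
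\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite oriented Poincar\'e 4-complex in the sense of Wall \cite{Wall}, for example a closed oriented 4-manifold. Its \emph{quadratic $2$-type}
\[
[\pi_1(X),\pi_2(X),k_X,\lambda_X]
\]
records the fundamental group, the second homotopy module, the $k$-invariant and the equivariant intersection form. An \emph{isometry} of quadratic 2-types is a compatible pair of isomorphisms on $\pi_1$ and $\pi_2$ which preserves $k$ and $\lambda$.

Suppose that $\pi=\pi_1(X)$ is finite. The quadratic 2-type was shown to determine the homotopy type by Hambleton and Kreck \cite{HK} when $\pi$ has 4-periodic cohomology, and by Bauer \cite{Ba} when a Sylow 2-subgroup of $\pi$ does. Kasprowski, Powell and Ruppik \cite{KPR} treated abelian Sylow 2-subgroups with at most two generators. This article gives a short proof of the following theorem of Kasprowski, Nicholson and Ruppik \cite[Theorem~A]{KNR}, in which the Klein four-group counts as dihedral.

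\begin{thmx}\label{thm:main}
Let $X$ and $Y$ be finite oriented Poincar\'e $4$-complexes whose fundamental group is finite and has a dihedral Sylow $2$-subgroup. Then every isometry between their quadratic $2$-types is induced by a homotopy equivalence $X\to Y$.
\end{thmx}

We begin with the same reduction as \cite{Ba,KPR,KNR}. By a criterion of Hambleton--Kreck and Teichner, it is enough to show that $\Z\otimes_{\Z\pi}\Gamma(\pi_2(X))$ has no torsion, where $\Gamma$ is Whitehead's quadratic functor. This in turn follows once
\[
\wh H_0(G;\Gamma(J))=0\qquad\text{and}\qquad \wh H_0(G;\Gamma(J^*))=0
\]
for a Sylow 2-subgroup $G$ and one third syzygy $J$ of $\Z$ over $\Z G$.

The difficulty lies in these two equations. The only earlier proof that we know occupies Sections 3--6 of \cite{KNR}. Following \cite{HK93}, it obtains $J$ from the periodic resolution of a quaternion group. It then studies a series of auxiliary Tate groups and connecting homomorphisms by calculating with explicit tensors, separately for $J$ and for $J^*$.

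We use the presentation $G=\langle a,b\mid a^2,b^2,(ab)^n\rangle$ instead. The 2-cells of its universal cover fall into blocks with a common boundary, and $J$ consists of the chains which have the same coefficient sum on every block. The chains for which this sum is zero form a self-dual lattice $P$, so there are extensions
\[
0\to P\to J\to\Z\to0\qquad\text{and}\qquad 0\to\Z\to J^*\to P\to0.
\]
The block decomposition gives $\wh H_0(G;\Gamma(P))=0$, which leaves a single copy of $\Z$ to account for in each case. For $J$ we do this by summing a symmetric matrix along its antidiagonals. For $J^*$ we show that all torsion lies in an infinite cyclic group. No connecting homomorphism has to be evaluated.

Several ingredients come from earlier work. The presentation and its planar Cayley graph are classical; compare \cite{EW} for resolutions of triangle groups built from their geometry. Our treatment of $\Gamma(P)$ adapts an argument for direct products in \cite[Section~2.1]{KPR}. The identity \eqref{eq:half} occurs, in other coordinates, as one step in the last lemma of \cite[Section~6]{KNR}. Our contribution is to base both vanishing theorems on $P$, together with the arguments of Sections~\ref{sec:J} and~\ref{sec:dual} which this makes possible.

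Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:syz} carries out the reduction, using two results about arbitrary finite fundamental groups, Theorems~\ref{thm:criterion} and~\ref{thm:extension}. Apart from textbook material, these are the only results that we quote without proof. Section~\ref{sec:model} describes $J$ and $P$, and Sections~\ref{sec:J} and~\ref{sec:dual} prove the two vanishing theorems.

\section{Preliminaries}\label{sec:prelim}

This section collects what we need about Tate homology and the functor $\Gamma$. Spaces are connected and based, modules are finitely generated left modules, and $\otimes$ means $\otimes_\Z$ with the diagonal action.

Let $\pi$ be a finite group with norm element $N=\sum_{g\in\pi}g$. A \emph{lattice} is a $\Z\pi$-module $A$ which is free over $\Z$, and its dual is $A^*=\Hom_\Z(A,\Z)$. We write $A_\pi=\Z\otimes_{\Z\pi}A$ for the coinvariants and $[v]$ for the class of $v\in A$. The zeroth Tate homology group is
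\[
\wh H_0(\pi;A)=\{[v]\in A_\pi : Nv=0\}.
\]
For a lattice this is the torsion subgroup of $A_\pi$, because $A$ is torsion free and $[Nv]=|\pi|[v]$. We use the following standard facts \cite[Chapters III and VI]{Br}.
\begin{enumerate}
\item[(T1)] Short exact sequences give long exact sequences in Tate homology, and free modules have zero Tate homology. The tensor product of a lattice with a free module is free.
\item[(T2)] If $\pi$ permutes the summands of $A=\bigoplus_s A_s$, with stabilisers $\pi_s$, then $A_\pi$ is the direct sum of the groups $(A_s)_{\pi_s}$ over a set of orbit representatives. In particular, $A_\pi$ is torsion free if $\pi$ permutes a $\Z$-basis of $A$.
\item[(T3)] If $G$ is a Sylow 2-subgroup of $\pi$, then the transfer $\wh H_0(\pi;A)\to\wh H_0(G;A)$ is injective on the 2-primary part.
\end{enumerate}

For a lattice $A$, Whitehead's group $\Gamma(A)$ is the lattice of symmetric tensors in $A\otimes A$ \cite{Wh}. Put $v\sq w=v\otimes w+w\otimes v$. For subgroups $V,W\subseteq A$, let $V\sq W$ be the span of the $v\sq w$ with $v\in V$ and $w\in W$. A basis $\{v_i\}$ of $A$ gives the basis of $\Gamma(A)$ consisting of the $v_i\otimes v_i$ and the $v_i\sq v_j$ with $i<j$. Hence
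\begin{equation}\label{eq:sum}
\Gamma(V\oplus W)=\Gamma(V)\oplus(V\sq W)\oplus\Gamma(W),\qquad V\sq W\cong V\otimes W.
\end{equation}
We recall two known consequences, from \cite[Lemma~4]{Ba} and \cite{KPR} respectively.

\begin{lemma}\label{lem:filtration}
Let $0\to A'\to A\to A''\to0$ be an exact sequence of lattices. Then $\Gamma(A)\to\Gamma(A'')$ is surjective with kernel $K=\Gamma(A')+A'\sq A$, and $K/\Gamma(A')\cong A'\otimes A''$ as $\Z\pi$-modules.
\end{lemma}

\begin{proof}
Split the sequence over $\Z$ and apply \eqref{eq:sum}. The resulting isomorphism $A'\otimes A''\to K/\Gamma(A')$ sends $v\otimes w$ to $v\sq\widetilde w$, where $\widetilde w$ lifts $w$. It does not depend on the lift, so it is equivariant.
\end{proof}

\begin{lemma}\label{lem:stable}
If $A$ is a lattice and $F$ is free, then $\wh H_0(\pi;\Gamma(A\oplus F))\cong\wh H_0(\pi;\Gamma(A))$.
\end{lemma}

\begin{proof}
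Apply \eqref{eq:sum}, noting that $A\otimes F$ is free and that $\pi$ permutes a basis of $\Gamma(F)$.
\end{proof}

\section{Reduction to syzygies of the Sylow 2-subgroup}\label{sec:syz}

Here we reduce Theorem~\ref{thm:main} to a statement about two lattices. Everything in this section is known, and $\pi$ can be any finite group. Write $A\in\Omega_3^\pi(\Z)$, and call $A$ a \emph{third syzygy}, if there is an exact sequence
\begin{equation}\label{eq:syz}
0\to A\to F_2\to F_1\to F_0\to\Z\to0
\end{equation}
with each $F_i$ free over $\Z\pi$. By Schanuel's lemma, any two third syzygies are stably isomorphic, meaning that they become isomorphic after adding free modules. The same then holds for their duals.

The first result that we quote is due to Hambleton--Kreck \cite[Theorem~1.1]{HK} and, in this generality, Teichner \cite{Te}. See also \cite{KT} and \cite[Theorem~12.4]{Hi}.

\begin{thm}\label{thm:criterion}
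Let $B$ be a CW-complex with finite fundamental group $\pi$ and with $\pi_k(B)=0$ for $k\ge3$. Let $f\colon X\to B$ and $f'\colon Y\to B$ be $3$-connected maps from finite oriented Poincar\'e $4$-complexes which induce the same intersection form on $\pi_2(B)$. If $\Gamma(\pi_2(B))_\pi$ is torsion free, then there is a homotopy equivalence $h\colon X\to Y$ with $f'\circ h\simeq f$.
\end{thm}

\begin{thm}[{\cite[Proposition~2.4]{HK}}]\label{thm:extension}
For a finite oriented Poincar\'e $4$-complex $X$ with finite fundamental group $\pi$, there are $A\in\Omega_3^\pi(\Z)$, a free module $F$ and an exact sequence
\[
0\to A\to\pi_2(X)\oplus F\to A^*\to0.
\]
\end{thm}

The passage to the Sylow 2-subgroup is due to Bauer \cite{Ba}; see also \cite{KPR}. We include a proof.

\begin{prop}\label{prop:reduction}
Let $X$ and $\pi$ be as in Theorem~\ref{thm:extension}, and let $G$ be a Sylow $2$-subgroup of $\pi$. If $\wh H_0(G;\Gamma(J))=\wh H_0(G;\Gamma(J^*))=0$ for some $J\in\Omega_3^G(\Z)$, then $\Gamma(\pi_2(X))_\pi$ is torsion free.
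\end{prop}

\begin{proof}
Take $A$ from Theorem~\ref{thm:extension}. By Lemmas~\ref{lem:filtration} and~\ref{lem:stable}, it suffices to show that $\wh H_0(\pi;-)$ vanishes on $A\otimes A^*$, $\Gamma(A)$ and $\Gamma(A^*)$. Dimension shifting, first along the dual of \eqref{eq:syz} tensored with $A$ and then along \eqref{eq:syz}, gives
\[
\wh H_0(\pi;A\otimes A^*)\cong\wh H_{-3}(\pi;A)\cong\wh H_0(\pi;\Z)=0.
\]
Over $\Z G$, the modules $A$ and $A^*$ are stably isomorphic to $J$ and $J^*$. So $\Gamma(A)_\pi$ and $\Gamma(A^*)_\pi$ have no 2-torsion, by Lemma~\ref{lem:stable} and (T3).

To exclude odd torsion, let $Q$ be the complex $A\to F_2\to F_1\to F_0$, in degrees $3$ to $0$, tensored with $\Z[\frac12]$. The homology of $Q\otimes Q$ is $\Z[\frac12]$ in degree zero. The chain involution $v\otimes w\mapsto(-1)^{|v||w|}w\otimes v$ acts trivially on this homology, so its $(-1)$-eigenspace is an acyclic direct summand of $Q\otimes Q$. This summand is $\Gamma(A)[\frac12]$ in the top degree $6$, and is projective over $\Z[\frac12]\pi$ in all lower degrees. Splitting it from degree zero upwards shows that $\Gamma(A)[\frac12]$ is projective too, and hence so is its dual $\Gamma(A^*)[\frac12]$. Both therefore have torsion free coinvariants.
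\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:J} and~\ref{thm:dual} below verify the hypothesis of Proposition~\ref{prop:reduction}, so $\Gamma(\pi_2(X))_\pi$ is torsion free. Since the given isometry preserves $k$-invariants, it is induced by a homotopy equivalence from the Postnikov 2-type of $X$ to the Postnikov 2-type $B$ of $Y$. We obtain 3-connected maps $X\to B$ and $Y\to B$ which induce the same form on $\pi_2(B)$. Theorem~\ref{thm:criterion} gives a homotopy equivalence $X\to Y$ over $B$, and this induces the isometry.
\end{proof}

\section{A block description of \texorpdfstring{$\Omega_3(\Z)$}{the third syzygy} over dihedral groups}\label{sec:model}

In this section we construct $J$ and its sublattice $P$, and show that $\wh H_0(G;\Gamma(P))=0$. From now on $n\ge2$ is even,
\[
G=\langle a,b\mid a^2,\ b^2,\ (ab)^n\rangle
\]
is the dihedral group of order $2n$, and $N$ is its norm element. Set
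\[
(x_1,x_2,x_3)=(a,\,b,\,ab),\qquad (y_1,y_2,y_3)=\big((ab)^{n/2},\,(ab)^{n/2},\,a\big).
\]
The groups $C_i=\langle x_i\rangle$ have orders $(m_1,m_2,m_3)=(2,2,n)$. Each $y_i$ is an involution outside $C_i$ with $y_ix_iy_i=x_i^{-1}$, so $D_i=C_i\sqcup y_iC_i$ is a subgroup.

Let $E=Ge_1\sqcup Ge_2\sqcup Ge_3$ be the free $G$-set on three generators. We partition it into the \emph{blocks} $gC_ie_i$, where $g\in G$ and $i\in\{1,2,3\}$. For $w\in\Z[E]$, let $w(f)$ be the coefficient of $f\in E$, and let $\eps_p(w)=\sum_{f\in p}w(f)$ be the sum over a block $p$. Define
\[
J=\{w\in\Z[E] : \eps_p(w)=\eps_q(w)\text{ for all blocks }p,q\}.
\]

\begin{prop}\label{prop:model}
We have $J\in\Omega_3^G(\Z)$.
\end{prop}

\begin{proof}
We show that $J$ is the module of 2-cycles in the universal cover of the presentation complex. The vertices $1,a,ab,aba,\dots$ of the cover form a $2n$-gon, and we number them by $j\in\Z/2n$. For each $j$ there is an edge $\alpha_j$ from $j$ to $j+1$ and an edge $\beta_j$ from $j+1$ to $j$, and there are no others.

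Identify $ge_i$ with the 2-cell attached along the loop which starts at $g$ and spells $x_i^{m_i}$, taken with reversed orientation if $i=3$. Cells in the same block then have the same boundary. For the $2n$ blocks in $Ge_1\sqcup Ge_2$ these boundaries are the $2n$ cycles $\alpha_j+\beta_j$. For the two blocks in $Ge_3$ they are $-\sum_j\alpha_j$ and $-\sum_j\beta_j$. So a chain whose corresponding block sums are $s_j$, $s'$ and $s''$ has boundary
\[
\sum_j(s_j-s')\alpha_j+\sum_j(s_j-s'')\beta_j,
\]
which vanishes exactly when all the block sums agree.
\end{proof}

Let $\eps\colon J\to\Z$ be the common block sum, and let $I_p\subseteq\Z[p]$ be the subgroup of vectors supported on $p$ with sum zero. We have an exact sequence
\begin{equation}\label{eq:PJ}
0\to P\to J\xrightarrow{\ \eps\ }\Z\to0,\qquad P=\bigoplus_pI_p.
\end{equation}

\begin{lemma}\label{lem:P}
We have $P^*\cong P$ and $\wh H_0(G;\Gamma(P))=0$.
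\end{lemma}

\begin{proof}
Let $R_i=\Z C_i/(1+x_i+\dots+x_i^{m_i-1})$. This is the dual of the augmentation ideal of $C_i$, and multiplication by $x_i-1$ maps it isomorphically onto that ideal. Since $P$ is the sum of the modules induced from these three ideals, $P^*\cong P$.

By \eqref{eq:sum},
\[
\Gamma(P)=\bigoplus_p\Gamma(I_p)\ \oplus\bigoplus_{\{p,q\},\ p\ne q}I_p\sq I_q.
\]
By (T2), it suffices to show that each summand has torsion free coinvariants under its stabiliser. Write $G_p=gC_ig^{-1}$ for the stabiliser of $p=gC_ie_i$. There are three cases.

\emph{The summand $\Gamma(I_p)$.} It consists of the symmetric integer matrices indexed by $p$ with zero row sums. The off-diagonal entries can be chosen freely, subject to symmetry, and they determine the diagonal. So $\Gamma(I_p)$ has a basis indexed by the two-element subsets of $p$, and $G_p$ permutes this basis.

\emph{The summand $I_p\sq I_q$ with $G_p\cap G_q=1$.} The stabiliser of $\{p,q\}$ is either trivial or generated by an involution $t$ which exchanges $p$ and $q$. In the second case choose a basis $\{v_k\}$ of $I_p$. Then $t$ permutes the basis $\{v_k\sq tv_l\}$ of $I_p\sq I_q$.

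\emph{The summand $I_p\sq I_q$ with $G_p\cap G_q\ne1$.} After translating we may take $p=C_ie_i$. The normal subgroup $C_3$ contains neither $a$ nor $b$, and $D_3=G$. As $n$ is even, $a$ and $b$ are not conjugate, and their centralisers are $D_1$ and $D_2$. It follows that $q=y_ip$, and the stabiliser of $\{p,q\}$ is $D_i$. Put $d=(x_i-1)e_i$. Under the isomorphism
\[
R_i\otimes R_i\to I_p\sq I_q,\qquad r\otimes s\mapsto rd\sq y_isd,
\]
the element $x_i$ acts as $x_i\otimes x_i^{-1}$, and $y_i$ exchanges the factors. So multiplication identifies the $C_i$-coinvariants with $R_i$, and $y_i$ acts trivially on them because $R_i$ is commutative. The $D_i$-coinvariants are therefore $R_i\cong\Z^{m_i-1}$.
\end{proof}

\section{Vanishing of \texorpdfstring{$\wh H_0(G;\Gamma(J))$}{Tate homology for the syzygy}}\label{sec:J}

We now prove the first of the two vanishing theorems.

\begin{thm}\label{thm:J}
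If $G$ is dihedral of order $2n$ with $n$ even, then $\wh H_0(G;\Gamma(J))=0$.
\end{thm}

Regard $u\in\Gamma(J)\subseteq\Z[E]\otimes\Z[E]$ as a symmetric matrix with entries $u(f,f')$. The equivariant map $\theta=\id\otimes\eps\colon\Gamma(J)\to J$ can be computed by summing each row over a block of our choice:
\begin{equation}\label{eq:rows}
\theta(u)(f)=\sum_{f'\in q}u(f,f')\qquad\text{for every $f\in E$ and every block $q$.}
\end{equation}

\begin{lemma}\label{lem:theta}
If $u\in\Gamma(J)$ and $Nu=0$, then $[\theta(u)]=0$ in $J_G$.
\end{lemma}

\begin{proof}
Let $w=\theta(u)$. Then $Nw=0$, so $\eps(w)=0$ and $w\in P$. Thus $w=w_1+w_2+w_3$ with $w_i\in P$ supported on $Ge_i$. We show that each $[w_i]$ vanishes in $P_G$.

Fix $i$, and drop this index from $x_i,y_i,e_i,m_i,C_i$ and $D_i$. The letters $j,k,l$ will range over $\Z/m$. Let $T$ be a set of representatives for $G/D$, so that $T\sqcup Ty$ represents $G/C$. Since the block sums of $w$ are zero,
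\[
w_i=\sum_{h\in T\sqcup Ty}\ \sum_k w(hx^ke)\,h(x^k-1)e.
\]
In $P_G$ we have $m[(x-1)e]=[(x^m-1)e]=0$ and $[h(x^k-1)e]=k[(x-1)e]$. Hence $[w_i]=\rho\,[(x-1)e]$, where
\[
\rho=\sum_{g\in T}\Big(\sum_k k\,w(gx^ke)+\sum_l l\,w(gyx^le)\Big)\in\Z/m.
\]
Use \eqref{eq:rows} to expand $w(gx^ke)$ over the block $gyCe$, and $w(gyx^le)$ over the block $gCe$. As $u$ is symmetric, this gives
\[
\rho=\sum_{g\in T}\sum_{k,l}(k+l)\,u(gx^ke,gyx^le)=\sum_j j\,\sigma_j,
\]
where the integers $\sigma_j=\sum_{g\in T}\sum_{k+l=j}u(gx^ke,gyx^le)$ are the antidiagonal sums. But the entry of $Nu$ at $(e,yx^je)$ is
\[
\sum_{h\in G}u(he,hyx^je)
=\sum_{g\in T}\Big(\sum_k u(gx^ke,gyx^{j-k}e)+\sum_l u(gyx^le,gx^{j-l}e)\Big)=2\sigma_j.
\]
So every $\sigma_j$ is zero, and $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
Choose $s\in J$ with $\eps(s)=1$. As an abelian group,
\[
\Gamma(J)=\Gamma(P)\oplus(P\sq\Z s)\oplus\Z(s\otimes s).
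\]
The map $\theta$ kills $\Gamma(P)$, sends $v\sq s$ to $v$ for $v\in P$, and sends $s\otimes s$ to $s$. Therefore
\[
0\to\Gamma(P)\to\Gamma(J)\xrightarrow{\ \theta\ }J\to0
\]
is exact. The induced map $\wh H_0(G;\Gamma(J))\to\wh H_0(G;J)$ is injective by Lemma~\ref{lem:P}, and it is zero by Lemma~\ref{lem:theta}.
\end{proof}

\section{Vanishing of \texorpdfstring{$\wh H_0(G;\Gamma(J^*))$}{Tate homology for the dual}}\label{sec:dual}

The following theorem is the last ingredient of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:dual}
If $G$ is dihedral of order $2n$ with $n$ even, then $\wh H_0(G;\Gamma(J^*))=0$.
\end{thm}

We first describe $J^*$. As an abelian group, $J$ is a direct summand of $\Z[E]$. So $J^*$ is generated over $\Z G$ by the three coordinate functionals $e_i^*\colon w\mapsto w(e_i)$. The functional $\eps\in J^*$ is fixed by $G$, and computing it on the block $C_ie_i$ gives
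\begin{equation}\label{eq:eps}
\eps=(1+x_i+\dots+x_i^{m_i-1})\,e_i^*\qquad(i=1,2,3).
\end{equation}
Since $P^*\cong P$, the dual of \eqref{eq:PJ} is an exact sequence $0\to\Z\eps\to J^*\to P\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $U$ be the kernel of $\Gamma(J^*)_G\to\Gamma(P)_G$. By Lemma~\ref{lem:P}, it contains all the torsion of $\Gamma(J^*)_G$. We show that $U$ is infinite cyclic.

By Lemma~\ref{lem:filtration} and the right exactness of coinvariants, $U$ is generated by $[\eps\otimes\eps]$ and the classes $[\eps\sq v]$ with $v\in J^*$. As $\eps$ is fixed, $[\eps\sq gv]=[\eps\sq v]$ for $g\in G$. So $U$ is generated by
\[
t=[\eps\otimes\eps]\qquad\text{and}\qquad t_i=[\eps\sq e_i^*]\quad(i=1,2,3).
\]
Each $m_i$ is even. Put $v=(1+x_i+\dots+x_i^{m_i/2-1})\,e_i^*$, so that $x_i^{m_i/2}v=\eps-v$ by \eqref{eq:eps}. Then
\begin{equation}\label{eq:half}
0=[(\eps-v)\otimes(\eps-v)]-[v\otimes v]=t-[\eps\sq v]=t-\tfrac{m_i}{2}\,t_i.
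\end{equation}
Hence $t_1=t_2=t=\frac n2\,t_3$, and $t_3$ generates $U$. Finally, $t$ has infinite order because $N(\eps\otimes\eps)=2n\,\eps\otimes\eps\ne0$.
\end{proof}

\begin{remark}
For a finite cyclic group, the augmentation ideal is a self-dual third syzygy, and the first case in the proof of Lemma~\ref{lem:P} verifies the hypothesis of Proposition~\ref{prop:reduction}. The argument thus also recovers the case of cyclic Sylow 2-subgroups from \cite{HK,Ba}, and so covers all finite subgroups of $\SO(3)$, as in \cite{KNR}.
\end{remark}

\end{document}
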